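\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\epsilon}

\title{A Short Proof of Global Convergence to Mixed States\\ in Hawk--Dove Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two populations that play a hawk--dove game may settle on a pure equilibrium, or on a mixed state with persistent conflict. For agents who learn from finite samples, \citet{AHS21} characterize when the mixed outcome is reached from every initial state other than the pure equilibria. We give a short proof of their theorem that needs neither phase diagrams, nor eigenvalues, nor Poincar\'e--Bendixson theory. It treats action sampling and payoff sampling together, for every distribution of sample sizes. It also avoids a monotonicity property that underlies the original proof and that, as we show, can fail under payoff sampling.
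\end{abstract}

\section{Introduction}

The hawk--dove game describes a conflict in which toughness pays only if the other side gives way. As an example, think of a landlord and a tenant who negotiate a rent. Each can hold out for good terms (``hawk'') or concede (``dove''), and the deal collapses if both hold out. In each of the two pure equilibria, one side always concedes. In a mixed state both kinds of behavior are present on both sides, and some deals collapse.

\paragraph{Revision dynamics}
When populations move toward the action with the higher payoff, they reach a pure equilibrium from almost every initial state \citep{MSP76,OHF11}. \citet*[henceforth AHS]{AHS21} study agents who instead rely on a finite sample, either of opponents' actions or of payoffs. Their main theorem (Theorem 1 in AHS, and Theorem \ref{thm:main} below) involves two truncated means of the sample size, which we call $a$ and $b$. If $ab>1$, the populations converge to a mixed state unless they start at a pure equilibrium. If $ab<1$, each pure equilibrium attracts other states.

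\paragraph{Global convergence to mixed states}
Let $w(p)$ be the probability that a new agent plays hawk when a share $p$ of her opponents do so. AHS follow trajectories through nine classes of states, defined by the graphs of $w$ and $w^{-1}$. They next show that a pure equilibrium that attracts another state is asymptotically stable, and they determine stability from the eigenvalues of a Jacobian. We replace these steps with two observations.
\begin{enumerate}
\item \emph{Every trajectory converges, for any continuous $w$.} The net flux of the dynamics into a region is twice its area, while the flux across a trajectory is zero. This leaves a trajectory no room to keep returning to a nonstationary state.
\item \emph{One linear function governs the behavior near a pure equilibrium.} A weighted count of the agents who deviate from the equilibrium grows if $ab>1$ and shrinks if $ab<1$.
\end{enumerate}
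Beyond elementary analysis and probability, the proof uses only Green's formula for a polygon.

\paragraph{The shape of $w$}
It matters that continuity suffices. The argument of AHS starts from the assertion (their Fact 1) that $w$ is a strictly decreasing polynomial. Under payoff sampling $w$ need not be monotone (Remark \ref{rem:example}), so $w^{-1}$ need not exist. When sample sizes are unbounded, as their model allows, $w$ is an infinite sum. Our proof shows that the theorem is true as stated in these cases too.

\paragraph{Structure}
Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:model} sets up the model. Section \ref{sec:main} derives the theorem, and Section \ref{sec:conc} concludes. The appendix contains the formal proofs.

\section{Related Literature}\label{sec:lit}

\paragraph{Sampling dynamics}
Action sampling is due to \citet{San01} and \citet{OR03}, and payoff sampling to \citet{OR98} and \citet{Set00}. The theorem proved here belongs to AHS, and so does the count of single appearances of a rare action in Lemma \ref{lem:rare}. We add to that count a bound that is uniform in the sample size.

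Two later papers grew out of AHS. \citet{AHS25} treat action sampling with bounded sample sizes in general two-action coordination games, again by comparing one response curve with the inverse of the other. \citet{AH25} treat payoff sampling. We have not been able to consult the proofs in the latter paper, and our comments on monotonicity refer only to the arXiv version of AHS.

\paragraph{Planar dynamics}
Using Green's formula to exclude closed orbits is the idea of \citet{Ben01}. AHS note in a footnote, without details, that the Bendixson--Dulac theorem offers another route to convergence. That route also needs Poincar\'e--Bendixson theory and an argument against cycles that pass through stationary states. For continuously differentiable vector fields, convergence under Bendixson-type conditions is known in much greater generality, by way of the $C^1$ closing lemma \citep{Smi86,LM95,Li96}. Thus, for smooth $w$, what we contribute in Proposition \ref{prop:conv} is the direct proof.

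The closest argument we know is that of \citet{Bri13}, who builds on joint work with Artstein. He closes a trajectory with a segment to form a Jordan curve, and uses the divergence theorem to bound the integral of the velocity in a small ball. We also close the trajectory with a segment, but our inequality (Lemma \ref{lem:flux}) holds for self-intersecting curves, so no Jordan curve has to be extracted from the trajectory. The linear Lyapunov function in Proposition \ref{prop:pure} is a standard device.

\section{Model}\label{sec:model}

\subsection{The Hawk--Dove Game}
Each of two players chooses hawk ($h$) or dove ($d$). Table \ref{tab:game} gives the payoffs, where $g,l\in(0,1)$.\footnote{AHS also mention the wider domain $g>0$, $-g<l<1$. Our proofs apply to it word for word.}

\begin{table}[h]
\centering
\caption{Payoffs of the Hawk--Dove Game}\label{tab:game}
\smallskip
\begin{tabular}{c|c|c|}
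\multicolumn{1}{c}{}&\multicolumn{1}{c}{$h$}&\multicolumn{1}{c}{$d$}\\\cline{2-3}
$h$&$0,\ 0$&$1+g,\ 1-l$\\\cline{2-3}
$d$&$1-l,\ 1+g$&$1,\ 1$\\\cline{2-3}
\end{tabular}
\end{table}

\subsection{Evolutionary Process}
A \emph{state} is a point $\p=(p_1,p_2)$ of the square $Q=[0,1]^2$, where $p_i$ is the share of hawks in population $i$. It is \emph{mixed} if it lies in $(0,1)^2$. The \emph{pure equilibria} are $(0,1)$ and $(1,0)$. Agents are replaced at a constant rate, which we set to one by rescaling time. Given a continuous function $w:[0,1]\to[0,1]$, the state evolves according to
\begin{equation}\label{eq:dyn}
\dot p_1=v_1(\p)\equiv w(p_2)-p_1,\qquad \dot p_2=v_2(\p)\equiv w(p_1)-p_2 .
\end{equation}
A state is \emph{stationary} if $v_1=v_2=0$ there. A \emph{trajectory} is any solution $\p:[0,\infty)\to Q$; we never need it to be unique. For $j\neq i$ and $t\geq s$, integrating \eqref{eq:dyn} gives
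\begin{equation}\label{eq:avg}
p_i(t)=e^{-(t-s)}p_i(s)+\int_s^t e^{-(t-\tau)}\,w(p_j(\tau))\,d\tau .
\end{equation}
That is, $p_i(t)$ is a weighted average of $p_i(s)$, which has positive weight, and of the intervening values of $w(p_j)$.\footnote{A trajectory exists from every state: extend $w$ to a continuous function $\mathbb{R}\to[0,1]$, apply Peano's existence theorem, and note that \eqref{eq:avg} keeps the solution in $Q$.}

\subsection{Sampling Dynamics}
A new agent has sample size $k$ with probability $\theta(k)$, where $\theta$ is any distribution on the positive integers. She evaluates $h$ against $k$ random opponents, of whom $X$ are hawks, and $d$ against $k$ random opponents, of whom $Y$ are hawks. Under \emph{action sampling} these are the same opponents, so $Y=X$. Under \emph{payoff sampling} the two samples are independent. She adopts the action with the higher total payoff, and ties go to $d$. Hence, with $X,Y\sim Bin(k,p)$,
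\begin{equation}\label{eq:w}
w_k(p)=\Pr\big((1+g)(k-X)>k-lY\big),\qquad w(p)=\sum_{k\geq1}\theta(k)\,w_k(p).
\end{equation}
Each $w_k$ is a polynomial and the series converges uniformly, so $w$ is continuous. Also, $w(0)=1$ and $w(1)=0$.

\begin{rem}\label{rem:example}
Under payoff sampling with $g=0.01$, $l=0.9$ and $\theta(7)=1$, we have
\[
w(0)=1,\qquad w(1/3)<0.392,\qquad w(1/2)>0.395
\]
(see Appendix \ref{app:example}). Thus $w$ is not monotone. This environment falls under part 1 of Theorem \ref{thm:main}.
\end{rem}

\section{Global Convergence to Mixed States}\label{sec:main}

We first show that trajectories converge, and then ask whether the limit can be a pure equilibrium.

\subsection{Preliminary Results}
In this subsection $w:[0,1]\to[0,1]$ is an arbitrary continuous function. The \emph{total flux} across a piecewise $C^1$ curve $\gamma$ in $Q$ is
\[
\Phi(\gamma)=\int\big|v_1(\gamma)\,\dot\gamma_2-v_2(\gamma)\,\dot\gamma_1\big|\,dt .
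\]
It is zero for any piece of a trajectory. The following lemma, proved in Appendix \ref{app:flux}, says that flux controls line integrals.

\begin{lem}\label{lem:flux}
Let $\chi:\mathbb{R}^2\to\mathbb{R}$ be $C^1$, and let $M=\max_Q|\partial\chi/\partial p_2|$. Every closed piecewise $C^1$ curve $\gamma$ in $Q$ satisfies
\begin{equation}\label{eq:flux}
\Big|\oint_\gamma\chi\,dp_1\Big|\leq\frac M2\,\Phi(\gamma).
\end{equation}
\end{lem}

\begin{prop}\label{prop:conv}
Every trajectory converges to a stationary state.
\end{prop}

\begin{proof}[Sketch of Proof]
Close the trajectory at time $T$ with a segment. Only the segment carries flux, so $\int_0^T\chi\,\dot p_1\,dt$ is bounded in $T$. If $\chi$ is a bump around a limit point at which $v_1\neq0$, the same integral diverges. Hence limit points are stationary. If there were more than one, they would fill an arc, and a small rectangle around part of that arc would trap the trajectory. Appendix \ref{app:conv} gives the formal proof.
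\end{proof}

\subsection{Single Appearance of a Rare Action}
From now on $w$ is given by \eqref{eq:w}.

\begin{defn}
The thresholds $m_h$ and $m_d$ are
\[
(m_h,m_d)=\begin{cases}
\Big(\dfrac{1+g-l}{1-l},\ \dfrac{1+g-l}{g}\Big)&\text{under action sampling,}\\[3mm]
\Big(\dfrac{1+g}{1-l},\ \dfrac{1+g}{g}\Big)&\text{under payoff sampling.}
\end{cases}
\]
The corresponding truncated means are
\[
a=\mathbb{E}_{<m_h}(\theta)=\sum_{k<m_h}k\,\theta(k),\qquad
b=\mathbb{E}_{\leq m_d}(\theta)=\sum_{k\leq m_d}k\,\theta(k).
\]
\end{defn}

The thresholds mark the sample sizes at which one rare observation can overturn an agent's choice. As a result, $a$ and $b$ measure the slopes of $w$ at its endpoints (see Appendix \ref{app:rare}).

\begin{lem}\label{lem:rare}
As $\e\downarrow0$, we have $w(1-\e)=a\e+o(\e)$ and $1-w(\e)=b\e+o(\e)$.
\end{lem}

\subsection{Stability of Pure Equilibria}

\begin{prop}\label{prop:pure}
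\begin{enumerate}
\item If $ab>1$, a trajectory converges to a pure equilibrium only if it starts there.
\item If $ab<1$, each pure equilibrium is asymptotically stable: trajectories that start near it stay near it and converge to it.
\end{enumerate}
\end{prop}

\begin{proof}[Sketch of Proof]
Measure the distance from $(0,1)$ by $L=p_1+\lambda(1-p_2)$, with $\lambda$ between $a$ and $1/b$. By Lemma \ref{lem:rare}, near $(0,1)$ the sign of $\dot L$ is that of $ab-1$. Appendix \ref{app:pure} gives the formal proof.
\end{proof}

\subsection{Main Result}

\begin{thm}[AHS, Theorem 1]\label{thm:main}
Fix $g$, $l$, $\theta$ and either of the two sampling dynamics.
\begin{enumerate}
\item If $\mathbb{E}_{<m_h}(\theta)\cdot\mathbb{E}_{\leq m_d}(\theta)>1$, then every trajectory with $\p(0)\notin\{(0,1),(1,0)\}$ converges to a stationary state in $(0,1)^2$.
\item If $\mathbb{E}_{<m_h}(\theta)\cdot\mathbb{E}_{\leq m_d}(\theta)<1$, then each of $(0,1)$ and $(1,0)$ is the limit of a trajectory with $\p(0)\notin\{(0,1),(1,0)\}$.
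\end{enumerate}
\end{thm}

\begin{proof}
For part 1, Proposition \ref{prop:conv} gives a stationary limit $\q$. If $q_i\in\{0,1\}$ for some $i$, then the other coordinate equals $w(q_i)=1-q_i$, and $\q$ is a pure equilibrium. Proposition \ref{prop:pure}(1) rules this out, so $\q\in(0,1)^2$. Part 2 follows from Proposition \ref{prop:pure}(2).
\end{proof}

\section{Conclusion}\label{sec:conc}
The two halves of the proof use different features of the model. Convergence comes from the constant replacement rate and from the fact that new agents respond only to the other population. Sampling enters only through the values and slopes of $w$ at $0$ and $1$. The same criterion therefore applies to any continuous revision rule with $w(0)=1$, $w(1)=0$ and finite slopes $-b$ and $-a$ at these two points, whatever its shape in between.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:flux} (Flux Inequality)}\label{app:flux}
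First let $\gamma$ be a simple polygon that encloses an area $A$. Green's formula gives $|\oint\chi\,dp_1|\leq MA$. The forms $w(p_1)\,dp_1$ and $w(p_2)\,dp_2$ have primitives, so they integrate to zero around $\gamma$. Hence
\[
\Phi(\gamma)\geq\Big|\oint v_1\,dp_2-v_2\,dp_1\Big|=\Big|\oint p_2\,dp_1-p_1\,dp_2\Big|=2A,
\]
which proves \eqref{eq:flux} in this case.

Next let $\gamma$ be any closed polygon. Subdivide its edges so that any two of them either coincide or meet at most in a common endpoint. Follow $\gamma$, and cut off a loop whenever a vertex repeats. Each loop is either a simple polygon or one edge traversed back and forth, and in the latter case $\oint\chi\,dp_1=0$. Summing over the loops gives \eqref{eq:flux}.

Finally, a piecewise $C^1$ curve is the uniform limit of its piecewise linear interpolants, taken over finer and finer partitions that include its corners. The interpolants lie in $Q$, and their derivatives also converge uniformly. Both sides of \eqref{eq:flux} therefore pass to the limit.\qed

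\subsection{Proof of Proposition \ref{prop:conv} (Convergence)}\label{app:conv}
Let $\Omega$ be the set of limit points of $\p(t)$ as $t\to\infty$. It is nonempty, compact and connected, being the decreasing intersection of the closures of the sets $\p([T,\infty))$.

\paragraph{Every point of $\Omega$ is stationary.}
Suppose that $\q\in\Omega$ is not. Swapping the populations if necessary, assume that $v_1(\q)\neq0$. Choose a $C^1$ bump function $\chi$ such that $\chi v_1\geq0$ on $Q$ and $\chi(\q)v_1(\q)>0$. Close the curve $\p|_{[0,T]}$ with the segment from $\p(T)$ to $\p(0)$. Since $|v_1|,|v_2|\leq1$, the total flux across the closed curve is at most $2$. The segment contributes at most $\max_Q|\chi|$ in absolute value to $\oint\chi\,dp_1$. Thus Lemma \ref{lem:flux} gives
\[
\int_0^T(\chi v_1)(\p(t))\,dt\leq M+\max_Q|\chi|\qquad\text{for all }T.
\]
The integrand is nonnegative, and it exceeds a positive constant whenever $\p(t)$ is in some ball around $\q$. The trajectory has bounded speed and comes arbitrarily close to $\q$ at arbitrarily late times, so it spends infinite time in this ball. This contradicts the bound.

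\paragraph{$\Omega$ is a single point.}
We now know that $\Omega=\{(x,w(x)):x\in I\}$ for some compact interval $I$ on which $w(w(x))=x$. Suppose that $I$ is not a point. Take a nondegenerate closed interval $J\subsetneq I$, and let $K=w(J)$, so that $w(K)=J$. Being injective and continuous, $w$ is strictly monotone on $J$. The interior of the rectangle $J\times K$ therefore contains a point of $\Omega$, and hence contains some $\p(s)$.

While the trajectory remains in the rectangle, $w(p_2)\in J$ and $w(p_1)\in K$. If it first reached the boundary at a time $t>s$, then \eqref{eq:avg} would place $p_1(t)$ in the interior of $J$ and $p_2(t)$ in the interior of $K$, which is absurd. So the trajectory never leaves the rectangle. This gives $I\subseteq J$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lem:rare} (Rare Actions)}\label{app:rare}
Let each opponent play the rare action with probability $\e$, and let $R$ and $S$ count its appearances in the samples used for $h$ and for $d$. By \eqref{eq:w},
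\[
w_k(1-\e)=\Pr\big((1+g)R-lS>(1-l)k\big),\qquad
1-w_k(\e)=\Pr\big((1+g)R-lS\geq gk\big).
\]
Fix $k$. Two or more rare draws occur with probability $O(\e^2)$, and both inequalities fail if $(R,S)$ is $(0,0)$ or $(0,1)$. The remaining event has probability $k\e+O(\e^2)$. It is $(R,S)=(1,1)$ under action sampling and $(R,S)=(1,0)$ under payoff sampling. On this event the two inequalities read $k<m_h$ and $k\leq m_d$. Hence
\[
\frac{w_k(1-\e)}{\e}\to k\,\mathbf{1}_{\{k<m_h\}},\qquad
\frac{1-w_k(\e)}{\e}\to k\,\mathbf{1}_{\{k\leq m_d\}}.
\]
Either inequality forces $R+S\geq ck$, where $c=\min(g,1-l)/(1+g)$. Since $R+S$ has mean $2k\e$, Markov's inequality bounds both ratios by $2/c$, for all $k$ and $\e$. Averaging over $k\sim\theta$ and applying dominated convergence completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:pure} (Pure Equilibria)}\label{app:pure}
By symmetry it suffices to consider $(0,1)$. Put $x=p_1$, $y=1-p_2$ and $L=x+\lambda y$, where $\lambda>0$. By \eqref{eq:dyn} and Lemma \ref{lem:rare}, as $L\to0$,
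\begin{equation}\label{eq:L}
\dot L=w(1-y)+\lambda\,(1-w(x))-L=(\lambda b-1)\,x+(a-\lambda)\,y+o(L).
\end{equation}
\begin{enumerate}
\item If $ab>1$, take $1/b<\lambda<a$. Both coefficients on the right are positive, so $\dot L>0$ whenever $L$ is positive and small. The middle expression in \eqref{eq:L} shows that $\dot L\geq-L$ everywhere, so $L(0)>0$ implies $L(t)>0$ for all $t$. Hence $L(t)$ cannot tend to zero.
\item If $ab<1$, take $\lambda>a$ with $\lambda b<1$. Both coefficients are negative, so there are $\eta,\kappa>0$ such that $\dot L\leq-\kappa L$ whenever $L\leq\eta$. Hence $L(0)<\eta$ implies $L(t)\leq e^{-\kappa t}L(0)$ for all $t$.\qed
\end{enumerate}

\subsection{Details of Remark \ref{rem:example} (Nonmonotone $w$)}\label{app:example}
This computation is not used in the proof of Theorem \ref{thm:main}. For the stated parameters, the agent plays $h$ iff $101X<7+90Y$. For $X,Y\in\{0,\dots,7\}$, this holds iff $X<Y$ or $X=Y=0$. Since $X$ and $Y$ are iid,
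\[
w(p)=\tfrac12\big(1-\Pr(X=Y)\big)+(1-p)^{14}.
\]
The probability $\Pr(X=Y)=\sum_{n}\binom7n^2p^{2n}(1-p)^{14-2n}$ equals $1067925/3^{14}$ at $p=1/3$ and $3432/2^{14}$ at $p=1/2$. Therefore
\[
w(1/3)=\frac{1873906}{4782969}<0.392,\qquad w(1/2)=\frac{6477}{16384}>0.395 .
\]
Here $m_h=10.1$ and $m_d=101$, so $ab=49>1$.

\end{document}
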